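\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dO}{\partial\Omega}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\Bt}{\widetilde{B}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dv}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Least Squares Reconstruction in the\\ Calder\'on Problem with Partial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Nachman and Street, which recovers a
Radon-type transform of a bounded potential from the partial Cauchy data of
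Kenig, Sj\"ostrand, and Uhlmann. The transform is computed from the minimizers
of an explicit quadratic functional, so that the reconstruction reduces to
positive definite linear systems. No special Green's functions, layer
potentials, or boundary integral equations are needed. The proof consists of
one Carleman estimate, which we derive in full, and two applications of it.
\end{abstract}

\section{Introduction}

Throughout, $\Omega\subset\R^n$, $n\geq 3$, is a bounded domain with $C^2$
boundary and outer unit normal $\nu$, and $q\in L^\infty(\Omega)$ is a complex
valued potential for which $-\Delta+q$ does not have the Dirichlet eigenvalue
$0$. Each $f\in H^{1/2}(\dO)$ is then the trace of exactly one
$w\in H^1(\Omega)$ with $(\Delta-q)w=0$. The Dirichlet-to-Neumann map is
\[
\Lambda_q f=\partial_\nu w\in H^{-1/2}(\dO),
\]
with the normal derivative taken in the weak sense.

Calder\'on \cite{Cal} asked how to find the conductivity of a body from
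electrical measurements on its surface. For $C^2$ conductivities, a standard
change of unknown leads to the problem of finding $q$ from $\Lambda_q$.
Uniqueness is due to Sylvester and Uhlmann \cite{SU}, and reconstruction to
Nachman \cite{N} and Novikov \cite{Nov}. With data on only part of the boundary,
uniqueness was obtained by Bukhgeim and Uhlmann \cite{BU} and by Kenig,
Sj\"ostrand, and Uhlmann \cite{KSU}. (For recently announced uniqueness theorems
from a single boundary patch, under different hypotheses, see \cite{UW,OAI}.)

Nachman and Street \cite{NS} found a reconstruction procedure for the data of
\cite{KSU}. They build Green's operators with prescribed support properties,
use them to single out particular complex geometrical optics solutions, and
compute the traces of these solutions from an integral equation involving the
associated single layer operators. Assylbekov \cite{A} extended this scheme to
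admissible manifolds. Feizmohammadi, Krupchyk, Oksanen, and Uhlmann \cite{FKOU}
gave a simplified version for full data. Both papers retain the Green's
operators, the single layer operators, and the integral equation.

Our observation is that there is no need to single out a solution, or even to
work with solutions. Suppose that a function $W$ is close to the geometrical
optics ansatz, that its Laplacian is not too large, and that its Cauchy data
nearly agree with the measurements. We show that an explicit moment of
$\Delta W$ is then close to the desired integral of $q$. The three conditions
can be checked without knowing $q$, and a function satisfying them can be found
by linear least squares.

Minimizing a residual subject to Cauchy data is the quasi-reversibility method
of Latt\`es and Lions \cite{LL}. Its combination with Carleman estimates and
Carleman weights is due to Klibanov and others; see the survey \cite{K}, and
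\cite{BBE} for the recovery of a potential in the wave equation. The Carleman
estimate and the ansatz used below come from \cite{KSU,DKSU}. What we add is the
functional \eqref{E} and the estimate of Proposition \ref{PropError}, which
together replace the Green's operators and the integral equation.

To state the result, fix a point $x_0$ and a unit vector $\alpha_0$ such that
the line $x_0+\R\alpha_0$ misses $\overline\Omega$. In \cite{NS}, $x_0$ lies
outside the closed convex hull of $\Omega$ and $\alpha_0$ is chosen so that this
holds; we need no other property of the pair. After a rigid motion, $x_0=0$ and
$\alpha_0=(1,0,\dots,0)$. Let $\Ft$ and $\Bt$ be relatively open subsets of
$\dO$ with
\[
\Ft\supset\{x\in\dO: x\cdot\nu(x)\leq 0\},\qquad
\Bt\supset\{x\in\dO: x\cdot\nu(x)\geq 0\}.
\]
Write $x=(x_1,r\theta)$ with $r>0$ and $\theta\in S^{n-2}$, and put $z=x_1+ir$.
For real $s$ the principal power $z^s$ is smooth near $\overline\Omega$, and
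$|z^s|=|x|^s$. Given $g\in C^\infty(S^{n-2})$, set
\[
a=r^{-\frac{n-2}{2}}g(\theta),\qquad b=r^{-\frac{n-2}{2}}.
\]
Since $dx=r^{n-2}\,dx_1\,dr\,d\theta$, the integral to be reconstructed is
\begin{equation}\label{I}
I(g):=\int_\Omega q(x_1,r,\theta)\,g(\theta)\,dx_1\,dr\,d\theta
=\int_\Omega q\,a\,b\,dx.
\end{equation}

We denote the norm of $L^2(\Omega)$ by $\|\cdot\|$ and that of $L^2(\Gamma)$,
for $\Gamma\subset\dO$, by $\|\cdot\|_\Gamma$. We abbreviate
$\Lambda_q(W|_{\dO})$ to $\Lambda_qW$. For $\tau>0$ and $W\in H^2(\Omega)$,
define
\begin{align}
E_\tau(W)&=\|z^{-\tau}W-a\|^2+\tau^{-1}\|z^{-\tau}\Delta W\|^2
+\|z^{-\tau}(\partial_\nu W-\Lambda_qW)\|_{\Ft}^2,\label{E}\\
t_\tau(W)&=\int_\Omega z^{-\tau}b\,\Delta W\,dx.\label{t}
\end{align}
The partial data give the value of $E_\tau$ at every element of the space
\[
\sV=\{W\in H^2(\Omega): \operatorname{supp}(W|_{\dO})\subset\Bt\}.
\]
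Since $H^2(\Omega)$ is separable, we may fix linearly independent functions
$\psi_1,\psi_2,\ldots\in\sV$ whose span is dense in $\sV$ for the $H^2$ norm.
This choice depends only on $\Omega$ and $\Bt$.

The first assertion of the following theorem is Theorem 1.3 of \cite{NS}. The
rest describes the new procedure.

\begin{thm}\label{ThmMain}
For every $g\in C^\infty(S^{n-2})$, the integral $I(g)$ can be reconstructed from
the measurements $\Lambda_qf|_{\Ft}$, with $f$ supported in $\Bt$.

Specifically, $E_\tau$ has a unique minimizer $W_{\tau,N}$ in the span of
$\psi_1,\dots,\psi_N$. It is found by solving an $N\times N$ positive definite
linear system, in which $q$ enters only through the measurements
$\Lambda_q\psi_j|_{\Ft}$, $j\leq N$. The limit
$t(\tau,g)=\lim_{N\to\infty}t_\tau(W_{\tau,N})$ exists, and
\begin{equation}\label{Rate}
|t(\tau,g)-I(g)|\leq C\tau^{-1/2}\qquad\text{for }\tau\geq\tau_0.
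\end{equation}
\end{thm}

Here and below, $R=\sup_\Omega|x|$ and $\tau_0=1+R^2\|q\|_\infty$. The letter
$C$ denotes positive constants depending only on $\Omega$, $\Ft$, $\Bt$, the
coordinates, $g$, and $\|q\|_\infty$. As in \cite{NS}, we stop at the integrals
$I(g)$. That they determine $q$ when $x_0$ and $\alpha_0$ are varied, in the
setting of \cite{NS}, is proved in \cite{DKSU}.

The paper is organized as follows. Section \ref{SecSpaces} recalls the facts
about $H^2(\Omega)$ that we use. Section \ref{SecCarleman} proves the Carleman
estimate. In Section \ref{SecSolutions} we deduce that $E_\tau$ takes small
values on $\sV$. In Section \ref{SecLS} we show that any $W$ with $E_\tau(W)$
small yields $I(g)$ approximately, and we prove Theorem \ref{ThmMain}.

\section{The Space $H^2(\Omega)$}\label{SecSpaces}

Put $\sD=H^2(\Omega)\cap H^1_0(\Omega)$. We take for granted the trace and
divergence theorems for Sobolev functions, and the following two standard facts.
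First, by $H^2$ regularity for the Dirichlet Laplacian in a $C^2$ domain
\cite[Theorem 8.12]{GT} and the Fredholm alternative,
\begin{equation}\label{Iso}
\Delta-q:\sD\to L^2(\Omega)\quad\text{is an isomorphism.}
\end{equation}
Second, every $u\in\sD$ satisfies $\nabla u=(\partial_\nu u)\nu$ on $\dO$, and
Green's formula reads
\begin{equation}\label{Green}
\int_\Omega h\,(\Delta-q)u=\int_\Omega u\,(\Delta-q)h+\int_{\dO}h\,\partial_\nu u,
\qquad h\in H^2(\Omega).
\end{equation}

\begin{lemma}\label{LemSplit}
Every $W\in H^2(\Omega)$ splits as $W=w+u$, where $w\in H^2(\Omega)$ solves
$(\Delta-q)w=0$ and $u\in\sD$. Moreover,
\[
(\Delta-q)u=(\Delta-q)W,\qquad \partial_\nu u=\partial_\nu W-\Lambda_qW,
\]
and $W\mapsto\partial_\nu W-\Lambda_qW$ is bounded from $H^2(\Omega)$ to
$L^2(\dO)$.
\end{lemma}
\begin{proof}
By \eqref{Iso}, the first displayed equation has a solution $u\in\sD$ depending
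continuously on $W$. Then $w=W-u$ solves $(\Delta-q)w=0$ and has the same trace
as $W$, so $\Lambda_qW=\partial_\nu w=\partial_\nu W-\partial_\nu u$. Boundedness
follows from the trace theorem.
\end{proof}

\begin{rmk}
The data in \cite[Remark 2.4]{NS} are $(\Lambda_q-\Lambda_0)f|_{\Ft}$ for all
$f$ supported in $\Bt$ that are traces of functions $W\in L^2(\Omega)$ with
$\Delta W\in L^2(\Omega)$. This class contains the traces of $\sV$, and
$\Lambda_0$ is known. So we use only a part of the same data.
\end{rmk}

\section{The Carleman Estimate}\label{SecCarleman}

Let $\Gamma_s=\Ft$ for $s>0$ and $\Gamma_s=\Bt$ for $s<0$. The continuous
function $\sgn(s)\,x\cdot\nu$ is positive on the compact set
$\dO\setminus\Gamma_s$. Hence there is $c>0$ such that
\begin{equation}\label{Sign}
\sgn(s)\,x\cdot\nu\geq c\ \text{ on }\dO\setminus\Gamma_s,\qquad
\sgn(s)\,x\cdot\nu\geq -R\ \text{ on }\Gamma_s.
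\end{equation}

The next result is a form of the estimate of \cite{KSU}. We prove it by the
classical Rellich--Pohozaev multiplier argument; for related direct proofs see
\cite{BU,KS,LiLu}.

\begin{prop}\label{PropCarleman}
For real $s$ with $|s|\geq\tau_0$ and all $u\in\sD$,
\[
|s|\,\|z^{-s}u\|^2+\|z^{-s}\partial_\nu u\|_{\dO}^2
\leq C\Big(|s|^{-1}\|z^{-s}(\Delta-q)u\|^2
+\|z^{-s}\partial_\nu u\|_{\Gamma_s}^2\Big).
\]
\end{prop}
\begin{proof}
Put $v=|x|^{-s}u$, $f=|x|^{-s}(\Delta-q)u$, and
$Dv=x\cdot\nabla v+\frac{n-2}{2}v$. Expanding $\Delta(|x|^sv)$ gives
\begin{equation}\label{Conj}
\Delta v+2s|x|^{-2}Dv+s^2|x|^{-2}v=f+qv.
\end{equation}
The product rule gives the three identities
\begin{align*}
2\re\big(\Delta v\,\overline{Dv}\big)
&=\dv\big(2\re(\overline{Dv}\,\nabla v)-|\nabla v|^2x\big),\\
2\re\big(|x|^{-2}v\,\overline{Dv}\big)&=\dv\big(|x|^{-2}|v|^2x\big),\\
2\re\big(v\,\overline{Dv}\big)&=\dv\big(|v|^2x\big)-2|v|^2.
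\end{align*}
(For the first, note that
$2\re(\nabla v\cdot\nabla\overline{Dv})=n|\nabla v|^2+x\cdot\nabla|\nabla v|^2$.)
The vector fields on the right belong to $W^{1,1}(\Omega)$. On $\dO$ we have
$v=0$ and $\nabla v=(\partial_\nu v)\nu$, so the first field has normal component
$(x\cdot\nu)|\partial_\nu v|^2$ and the other two vanish.

Integrating the third identity gives $\|v\|^2=-\re\int_\Omega v\,\overline{Dv}$,
and so $\|v\|\leq\|Dv\|$. Now multiply \eqref{Conj} by $2\sgn(s)\overline{Dv}$,
integrate, and take real parts. By the first two identities,
\[
4|s|\int_\Omega\frac{|Dv|^2}{|x|^2}
+\sgn(s)\int_{\dO}(x\cdot\nu)|\partial_\nu v|^2
\leq 2\|f\|\,\|Dv\|+2\|q\|_\infty\|Dv\|^2.
\]
The first term on the left is at least $4R^{-2}|s|\,\|Dv\|^2$. Since
$\|q\|_\infty\leq R^{-2}|s|$, the right side is at most
$R^2|s|^{-1}\|f\|^2+3R^{-2}|s|\,\|Dv\|^2$. Therefore
\[
R^{-2}|s|\,\|v\|^2+\sgn(s)\int_{\dO}(x\cdot\nu)|\partial_\nu v|^2
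\leq R^2|s|^{-1}\|f\|^2.
\]
The proposition follows from \eqref{Sign}, because
$\partial_\nu v=|x|^{-s}\partial_\nu u$ on $\dO$ and $|z^{-s}|=|x|^{-s}$.
\end{proof}

\section{Approximate and Exact Solutions}\label{SecSolutions}

Let $p$ be either of the amplitudes $a$, $b$. In our coordinates
\[
\Delta=\partial_{x_1}^2+\partial_r^2+\frac{n-2}{r}\partial_r
+\frac{1}{r^2}\Delta_{S^{n-2}}.
\]
The function $z^{-s}$ is independent of $\theta$ and is annihilated by
$\partial_{x_1}^2+\partial_r^2$, while $p$ is independent of $x_1$. Hence
\begin{equation}\label{WKB}
\Delta(z^{-s}p)-z^{-s}\Delta p
=(\partial_rz^{-s})\Big(2\partial_rp+\frac{n-2}{r}p\Big)=0.
\end{equation}
The Carleman estimate will be used only through the following consequence.

\begin{lemma}\label{LemKey}
For $p\in\{a,b\}$, real $s$ with $|s|\geq\tau_0$, and $u\in\sD$,
\[
\Big|\int_\Omega z^{-s}p\,(\Delta-q)u\Big|
\leq C\Big(|s|^{-1/2}\|z^{-s}(\Delta-q)u\|
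+\|z^{-s}\partial_\nu u\|_{\Gamma_s}\Big).
\]
\end{lemma}
\begin{proof}
By \eqref{Green} and \eqref{WKB}, the integral equals
\[
\int_\Omega z^{-s}u\,(\Delta-q)p+\int_{\dO}p\,z^{-s}\partial_\nu u.
\]
This is at most $C\big(\|z^{-s}u\|+\|z^{-s}\partial_\nu u\|_{\dO}\big)$ in
absolute value. Apply Proposition \ref{PropCarleman}.
\end{proof}

We first apply the lemma with $s=-\tau$. This produces complex geometrical
optics solutions like those of \cite{KSU}, by the duality argument familiar from
Runge approximation \cite{Lax,RS}. Only their existence matters; they will not
be computed.

\begin{prop}\label{PropExist}
For $\tau\geq\tau_0$ we have $\inf_{W\in\sV}E_\tau(W)\leq C\tau^{-1}$.
\end{prop}
\begin{proof}
Let $\sS=\{w\in\sV:(\Delta-q)w=0\}$, and let $\rho$ be the orthogonal projection
of $a$ onto $(z^{-\tau}\sS)^\perp$ in $L^2(\Omega)$. Thus $\|\rho\|$ is the
distance from $a$ to $z^{-\tau}\sS$. By \eqref{Iso} there is $u\in\sD$ with
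$(\Delta-q)u=z^{-\tau}\overline\rho$. For every $w\in\sS$, formula \eqref{Green}
gives
\[
0=\int_\Omega z^{-\tau}w\,\overline\rho=\int_\Omega w\,(\Delta-q)u
=\int_{\dO}w\,\partial_\nu u.
\]
By Lemma \ref{LemSplit}, every $\phi\in C_0^\infty(\R^n)$ whose support misses
$\dO\setminus\Bt$ has the same boundary values as some $w\in\sS$. It follows
that $\partial_\nu u=0$ on $\Bt=\Gamma_{-\tau}$. Lemma \ref{LemKey}, with $p=a$
and $s=-\tau$, now yields
\[
\|\rho\|^2=\int_\Omega a\,\overline\rho=\int_\Omega z^{\tau}a\,(\Delta-q)u
\leq C\tau^{-1/2}\|\rho\|.
\]
Enlarging $C$, we obtain $w\in\sS$ with $\|z^{-\tau}w-a\|\leq C\tau^{-1/2}$. For
this $w$ we have $\partial_\nu w=\Lambda_qw$ and
$\|z^{-\tau}\Delta w\|=\|q\,z^{-\tau}w\|\leq C$. Hence
$E_\tau(w)\leq C\tau^{-1}$.
\end{proof}

\section{The Least Squares Problem}\label{SecLS}

We now apply Lemma \ref{LemKey} with $s=\tau$. No equation is imposed on $W$ in
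the following estimate.

\begin{prop}\label{PropError}
For $\tau\geq\tau_0$ and every $W\in H^2(\Omega)$,
\[
|t_\tau(W)-I(g)|\leq C\big(E_\tau(W)^{1/2}+\tau^{-1/2}\big).
\]
\end{prop}
\begin{proof}
By \eqref{I} and \eqref{t},
\[
t_\tau(W)-I(g)=\int_\Omega z^{-\tau}b\,(\Delta-q)W
+\int_\Omega q\,b\,(z^{-\tau}W-a).
\]
The second integral is bounded by $CE_\tau(W)^{1/2}$. In the first we may
replace $W$ by the function $u\in\sD$ of Lemma \ref{LemSplit}. Lemma
\ref{LemKey}, with $p=b$ and $s=\tau$, then bounds it by
\[
C\Big(\tau^{-1/2}\|z^{-\tau}(\Delta-q)W\|
+\|z^{-\tau}(\partial_\nu W-\Lambda_qW)\|_{\Ft}\Big).
\]
To conclude, compare this with \eqref{E}, using
\[
\|z^{-\tau}(\Delta-q)W\|\leq\|z^{-\tau}\Delta W\|
+\|q\|_\infty\big(\|z^{-\tau}W-a\|+\|a\|\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Fix $\tau>0$. Let $\sK=L^2(\Omega)\oplus L^2(\Omega)\oplus L^2(\Ft)$, with inner
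product linear in the first argument, and define $\Phi:H^2(\Omega)\to\sK$ by
\[
\Phi W=\Big(z^{-\tau}W,\ \tau^{-1/2}z^{-\tau}\Delta W,\
z^{-\tau}(\partial_\nu W-\Lambda_qW)|_{\Ft}\Big).
\]
This linear map is injective because of its first component, and bounded by
Lemma \ref{LemSplit}. Since $b$ is real,
\begin{equation}\label{Hilbert}
E_\tau(W)=\|\Phi W-(a,0,0)\|_\sK^2,\qquad
t_\tau(W)=\tau^{1/2}\langle\Phi W,(0,b,0)\rangle_\sK.
\end{equation}
So $W_{\tau,N}=\sum_{k\leq N}c_k\psi_k$ minimizes $E_\tau$ on the span of
$\psi_1,\dots,\psi_N$ exactly when $\Phi W_{\tau,N}$ is the orthogonal projection
of $(a,0,0)$ onto the span of $\Phi\psi_1,\dots,\Phi\psi_N$. This means that
\begin{equation}\label{Normal}
\sum_{k=1}^N\langle\Phi\psi_k,\Phi\psi_j\rangle_\sK\,c_k
=\int_\Omega a\,\overline{z^{-\tau}\psi_j}\,dx,\qquad j=1,\dots,N.
\end{equation}
The matrix of \eqref{Normal} is the Gram matrix of linearly independent vectors,
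and so is positive definite. Its entries are integrals of known functions and of
the measurements $\Lambda_q\psi_j|_{\Ft}$.

The spans of $\Phi\psi_1,\dots,\Phi\psi_N$ increase with $N$, and their union is
dense in $\Phi\sV$. Therefore $\Phi W_{\tau,N}$ converges, as $N\to\infty$, to the
orthogonal projection of $(a,0,0)$ onto the closure of $\Phi\sV$. By
\eqref{Hilbert}, $t_\tau(W_{\tau,N})$ has a limit $t(\tau,g)$, and
$E_\tau(W_{\tau,N})\to\inf_\sV E_\tau$. For $\tau\geq\tau_0$, Propositions
\ref{PropError} and \ref{PropExist} give
\[
|t(\tau,g)-I(g)|\leq C\Big(\big(\inf_\sV E_\tau\big)^{1/2}+\tau^{-1/2}\Big)
\leq C\tau^{-1/2},
\]
which is \eqref{Rate}. Thus
\[
I(g)=\lim_{\tau\to\infty}\ \lim_{N\to\infty}\ \sum_{k=1}^N c_k
\int_\Omega z^{-\tau}b\,\Delta\psi_k\,dx,
\]
where $(c_k)$ solves \eqref{Normal}. Everything on the right is computed from
the partial data.
\end{proof}

\begin{rmk}
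The two limits can be merged without any a priori bound on $q$. Given $N$, choose
$\tau_N\in\{1,\dots,N\}$ to minimize $E_\tau(W_{\tau,N})+\tau^{-1}$, and let
$\delta_N$ be the minimum. Both numbers are computed from $N$ measurements. For
each integer $\tau\geq\tau_0$, the proof above gives
$\limsup_N\delta_N\leq C\tau^{-1}$. Hence $\delta_N\to0$ and
$\tau_N\geq\delta_N^{-1}\to\infty$. By Proposition \ref{PropError},
\[
|t_{\tau_N}(W_{\tau_N,N})-I(g)|\leq C\delta_N^{1/2}
\]
for all large $N$. We make no claim about the speed of this convergence, or about
the conditioning of \eqref{Normal}.
\end{rmk}

\end{document}
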